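\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\deff}{d^{\mathrm{eff}}}
\newcommand{\coh}{\mathcal{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Einselection in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly coupled subsystem is known to decohere in its local energy eigenbasis if the total Hamiltonian has non-degenerate energy gaps, which a small random perturbation ensures. This is a statement about infinite time averages, and its general finite-time versions need exponentially long intervals. We prove that after a random few-body perturbation of arbitrarily small norm $\delta$, the same conclusion holds at each time beyond $\mathrm{poly}(N)/\delta$, for every few-body Hamiltonian on $N$ qubits and every initial state with a sufficiently spread energy distribution. For lattice systems started in a product state with extensive energy variance, a time $O(N^{5/2}/\delta)$ suffices. Nothing is assumed about energy gaps, eigenstates or bath correlation functions. We also show that a time of order $N/\delta$ can be necessary, and that the result fails for perturbations of finite range.
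\end{abstract}

\maketitle

\section{Introduction}

Environment-induced superselection, or einselection, was first derived for interactions that leave a set of pointer states invariant \cite{Zurek03}. Gogolin \cite{Gogolin10} showed that weak coupling can replace this structure. By the theory of equilibration in closed systems \cite{Reimann08,Linden09,Linden10}, a small subsystem moves slowly at most times. A slow subsystem cannot be coherent across energy differences much larger than the interaction. The only spectral assumption is that the energy gaps are non-degenerate, and it is justified by adding an arbitrarily small random perturbation.

The time needed for this decoherence was left open. The finite-time bound of Short and Farrelly \cite{ShortFarrelly} applies to every Hamiltonian, but with exponentially many levels it is informative only on exponentially long intervals. Shorter times are known under additional hypotheses. For highly mixed baths they follow from conditions on a weighted distribution of gaps \cite{GarciaPintos}, or from the decay of local autocorrelation functions (see \cite{Cwiklinski}, which builds on work of Vikram and verifies the decay in two models). Relaxation times are also known for free bosonic baths \cite{Merkli}, for random eigenbases \cite{Masanes,Brandao12} and for random matrix perturbations \cite{Dabelow}. The last two settings give up the few-body form of the Hamiltonian. Other work treats long-time behavior after a generic perturbation \cite{Roos}, or derives a preferred basis from eigenstate thermalization \cite{Yan}.

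Here we make the perturbation argument quantitative, in the spirit of smoothed analysis \cite{SpielmanTeng}. The Hamiltonian and the initial state are fixed first, and then a weak random few-body perturbation is added. Our main result is that Gogolin's bound on the coherences holds, up to a small error, at every individual time beyond a polynomial in the system size. To our knowledge this is the first polynomial decoherence time that applies near every few-body Hamiltonian and covers pure product states.

\section{Setup and notation}

The Hilbert space $\mathcal H_S\otimes\mathcal H_B$ of subsystem and bath is finite dimensional, $d_S=\dim\mathcal H_S$, and
\begin{equation}
H=H_S\otimes\one+\one\otimes H_B+H_{SB}.
\end{equation}
We fix a number $J>0$ with $J\ge\|H_S\otimes\one+H_{SB}\|$. Here $\|\cdot\|$ is the operator or vector norm. The trace norm is $\|\cdot\|_1$ and $\mathcal D$ is the trace distance. With $\tau$ the normalized trace, we write $A^\circ=A-\tau(A)\one$ and $\|A\|_\tau=\tau(A^\dagger A)^{1/2}$.

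The initial state $\rho_0$ may be pure or mixed and may correlate $S$ with $B$. The standard deviation of $H$ in $\rho_0$ is $\sigma$. For the reduced state $\rho_t^S=\Tr_B\rho_t$ we consider the speed and the coherence
\begin{equation}
v_S(t)=\frac12\Big\|\frac{d\rho^S_t}{dt}\Big\|_1,\qquad
\coh(\rho^S)=\frac12\big\|[\rho^S,H_S]\big\|_1 .
\end{equation}

An \emph{admissible perturbation} of $H$ is a random operator
\begin{equation}\label{eq:W}
W=\eta\sum_{j=1}^M g_jP_j ,
\end{equation}
where $\eta>0$ and the $g_j$ are independent standard normal variables. The $P_j$ are traceless and Hermitian, $\tau(P_iP_j)=\delta_{ij}$, and their real span is required to contain $H^\circ$ and $(H^2)^\circ$. This requirement does not depend on the zero of energy. If $H$ is a $k$-body Hamiltonian on qubits, the Pauli strings of weight at most $2k$ satisfy it.

The perturbation is static and independent of $\rho_0$. Except in Theorem~\ref{thm:old}, the state evolves as
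\begin{equation}
\rho_t=e^{-itK}\rho_0e^{itK},\qquad K=H+W .
\end{equation}
Expectations over $W$ are taken \emph{after} the norms in $v_S$ and $\coh$. They therefore describe individual closed systems and do not include any dephasing caused by averaging the state over an ensemble.

\section{Equilibration and energy resolution}

Let $E,E'$ be the outcomes of measuring $H$ on two independent copies of $\rho_0$. We define the effective dimension at resolution $w>0$ by
\begin{equation}
1/\deff(w)=\Pr\{|E-E'|<w\}.
\end{equation}
For pure states its limit as $w\to0$ is the usual effective dimension $\deff$ of \cite{Linden09}. A related quantity was used in \cite{Malabarba}. The result that we improve is the following.

\begin{theorem}[\cite{Linden10,Gogolin10}]\label{thm:old}
Let a pure state evolve under a Hamiltonian $H$ with non-degenerate gaps. Then the infinite time average of $v_S$ is at most $J\sqrt{d_S^3/\deff}$, and $\coh(\rho^S_t)\le\|H_{SB}\|+v_S(t)$ at all times. Moreover, every state satisfies
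\begin{equation}\label{eq:match}
\max_{\{(k,l)\}}\sum_{(k,l)}|E^S_k-E^S_l|\,|\rho^S_{kl}|\le\coh(\rho^S),
\end{equation}
where the matrix elements are taken in an eigenbasis of $H_S$ and the maximum is over collections of disjoint pairs.
\end{theorem}

We will need $\deff(w)\gg d_S^2$ at a resolution $w$ that is not exponentially small. On a lattice this follows from a Berry--Esseen theorem.

\begin{theorem}[\cite{BrandaoCramer,CramerBE}]\label{thm:BE}
Let $H=\sum_xH_x$ act on the $N=n^D$ qubits of a cubic lattice, where $\|H_x\|\le1$ and $H_x$ acts within distance $r$ of $x$. Suppose that $\sigma^2\ge cN$ and that connected correlations in $\rho_0$ of any two operators $A,A'$ with supports at distance $\ell>0$ are at most $\|A\|\|A'\|e^{-\ell/\xi}$. Then the distribution function of the energy differs from the Gaussian one of the same mean and variance by at most $\beta_N=O(N^{-1/2}\,\mathrm{polylog}\,N)$, with constants depending only on $D,r,\xi,c$.
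\end{theorem}

Product states satisfy the correlation hypothesis. Bounding the Gaussian density by its maximum gives
\begin{equation}\label{eq:BE}
1/\deff(w)\le w/\sigma+2\beta_N .
\end{equation}

\section{Dephasing on a parabola}

The gaps of $K$ can be highly degenerate. However, the two numbers $E-E'$ and $E^2-E'^2$ together determine both $E$ and $E'$ whenever $E\ne E'$. The family of evolutions $e^{-i(sK+uK^2)}$ therefore behaves as if the gaps were non-degenerate. This is the orthogonality behind $L^4$ estimates for the parabola in harmonic analysis \cite{Fefferman,Bourgain}. Physically, $uK^2$ makes the rate of every clock depend on the total energy, a source of dephasing known from gravitational time dilation \cite{Pikovski}. We need a version with finite resolution.

Let $x,y$ be independent random variables with density $4\pi\cos^2(x/2)/(\pi^2-x^2)^2$. This is the squared unitary Fourier transform of $\sqrt2\cos\pi\lambda$ restricted to $|\lambda|\le1/2$. Hence $\E x^2=\pi^2$, and $\kappa(\lambda)=\E e^{i\lambda x}$ equals
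\begin{equation}
\kappa(\lambda)=(1-|\lambda|)\cos\pi\lambda+\pi^{-1}\sin\pi|\lambda|
\end{equation}
for $|\lambda|\le1$ and vanishes otherwise. In particular $0\le\kappa\le1$, and $\kappa\ge1/\pi$ on $[-1/2,1/2]$.

Given $w,\nu,R>0$, put
\begin{equation}\label{eq:su}
s=s_0x,\quad u=u_0y,\quad s_0=\frac{8R}{w\nu},\quad u_0=\frac{2}{w\nu}.
\end{equation}
For $a\in\mathbb Z$ let $\Pi_a$ be the spectral projector of $K$ onto $[aw/2,(a+1)w/2)$.

\begin{lemma}\label{lem:par}
Let $K$ be Hermitian and let $\phi$ lie in its spectral subspace for $[-R,R]$. Suppose that $X$ has no matrix elements between eigenvectors of $K$ whose eigenvalues differ by less than $\nu$. Then $\phi_{s,u}=e^{-i(sK+uK^2)}\phi$ satisfies
\begin{equation}
\E_{s,u}\big|\bra{\phi_{s,u}}X\ket{\phi_{s,u}}\big|^2\le9\|X\|^2\sum_a\|\Pi_a\phi\|^4 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F_{ab}=\bra{\phi_{s,u}}\Pi_aX\Pi_b\ket{\phi_{s,u}}$ is a linear combination of exponentials $e^{i(s\omega+u\omega\Sigma)}$. Here $\omega=E-E'$ and $\Sigma=E+E'$, with eigenvalues $E$ in cell $a$ and $E'$ in cell $b$. Only terms with $\nu\le|\omega|\le2R$ and $|\Sigma|\le2R$ occur.

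By the support of $\kappa$, two such exponentials are orthogonal unless
\[
|\omega_1-\omega_2|<1/s_0,\qquad|\omega_1\Sigma_1-\omega_2\Sigma_2|<1/u_0 .
\]
In that case $|\omega_1-\omega_2|<w/4$, because $\nu\le2R$. Also
\begin{align*}
\nu|\Sigma_1-\Sigma_2|&\le|\omega_1\Sigma_1-\omega_2\Sigma_2|+|\Sigma_2||\omega_1-\omega_2|\\
&<1/u_0+2R/s_0=3w\nu/4 .
\end{align*}
Thus $|E_1-E_2|<w/2$ and $|E_1'-E_2'|<w/2$. So $F_{ab}$ is orthogonal to $F_{a'b'}$ unless $|a-a'|\le1$ and $|b-b'|\le1$, and
\[
\E\Big|\sum_{ab}F_{ab}\Big|^2\le9\sum_{ab}\E|F_{ab}|^2 .
\]

We finish as in \cite{Short11}. Put $q_a=\|\Pi_a\phi\|^2$. For fixed $s,u$, let $X_{ab}$ be the matrix of $X$ in the orthonormal vectors $\Pi_a\phi_{s,u}/\sqrt{q_a}$ with $q_a>0$. Its rows and columns have Euclidean norm at most $\|X\|$. Therefore
\[
\sum_{ab}|F_{ab}|^2\le\sum_{ab}\frac{q_a^2+q_b^2}{2}|X_{ab}|^2\le\|X\|^2\sum_aq_a^2 .\qedhere
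\]
\end{proof}

The weights in Lemma~\ref{lem:par} refer to $K$, whereas $\deff(w)$ refers to $H$. They are compared as follows.

\begin{lemma}\label{lem:weights}
If $\rho_0=\ket\psi\bra\psi$ and $K=H+W$, then
\begin{equation}
\Big(\sum_a\|\Pi_a\psi\|^4\Big)^{1/2}\le\sqrt\pi\Big(\frac1{\sqrt{\deff(w)}}+\frac{\pi\|W\|}{w}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_A(x)=\bra\psi e^{ixA/w}\ket\psi$. Then $\E_x|\chi_A|^2$ is the mean of $\kappa((E-E')/w)$ over two independent measurements of $A$. It is at most $1/\deff(w)$ for $A=H$, and at least $\pi^{-1}\sum_a\|\Pi_a\psi\|^4$ for $A=K$. Now use $|\chi_K-\chi_H|\le|x|\|W\|/w$ and the triangle inequality in $L^2$.
\end{proof}

\section{Speed of the subsystem at finite times}

The auxiliary evolution of Lemma~\ref{lem:par} is already contained in the randomness of $W$. Over a time $t$, adding $(sH+uH^2)/t$ to $W$ has nearly the effect of applying $e^{-i(sK+uK^2)}$. For large $t$ this shift hardly changes the distribution of $W$. The error made by exchanging $H$ for $K$ does not grow with $t$, so the argument works at all later times.

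\begin{theorem}\label{thm:speed}
Let $H$ and $\rho_0$ be arbitrary and let $W$ be admissible. Suppose that $0<\varepsilon\le1$, $0<w\le\sigma$ and $\delta>0$ satisfy
\begin{gather}
\deff(w)\ge\frac{d_S^2}{\varepsilon^2},\qquad
\delta\le\min\Big\{\frac{\varepsilon w}{d_S},\frac{\varepsilon^3Jw}{\sigma}\Big\},\label{eq:hyp1}\\
\E\|W\|^2\le\delta^2,\qquad\E\|[H,W]\|\le\delta\sigma .\label{eq:hyp2}
\end{gather}
Then
\begin{equation}\label{eq:T}
\E\,v_S(t)\le220\,\varepsilon J\quad\text{for all}\quad t\ge T=\frac{\|H^\circ\|\,\|H^\circ\|_\tau}{\varepsilon^3\eta Jw}.
\end{equation}
\end{theorem}

\begin{proof}
Purifying $\rho_0$ with an idle ancilla in the bath, we may assume $\rho_0=\ket\psi\bra\psi$. We choose the zero of energy so that $\bra\psi H\ket\psi=0$. Note that \eqref{eq:hyp1} implies $\delta\le\sigma$ and $\delta\le\varepsilon J$.

Define $Y(A)=i\Tr_B[A,H]$. The bath Hamiltonian drops out of this expression, so $\frac12\|Y(A)\|_1\le J\|A\|_1$. For vectors of norm at most one put $V(\phi)=\frac12\|Y(\ket\phi\bra\phi)\|_1$. Then
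\begin{equation}\label{eq:lip}
0\le V\le J,\qquad|V(\phi)-V(\phi')|\le2J\|\phi-\phi'\| .
\end{equation}
The equation of motion gives $v_S(t)\le V(e^{-itK}\psi)+\|W\|$, and the last term has mean at most $\varepsilon J$.

Fix $t\ge T$. Set $\nu=\varepsilon J$ and $R=\sigma/\varepsilon$, and draw $s,u$ according to \eqref{eq:su}, independently of $W$.

\emph{Step 1: shifting the perturbation.} Let $G=sH+uH^2$. By admissibility, $W+G^\circ/t$ arises from $W$ by translating the Gaussian vector $(g_j)$ through a distance $\|G^\circ\|_\tau/(\eta t)$. The total variation distance between the two laws is at most half this distance. Since $V$ ignores global phases,
\[
\E_WV(e^{-itK}\psi)\le\E_WV(e^{-i(tK+G)}\psi)+\frac{J\|G^\circ\|_\tau}{2\eta t}.
\]
Put $\Gamma=\|H^\circ\|\|H^\circ\|_\tau$. Both $\sigma$ and $|\tau(H)|$ are at most $\|H^\circ\|$. From $(H^2)^\circ=((H^\circ)^2)^\circ+2\tau(H)H^\circ$ we get $\|(H^2)^\circ\|_\tau\le3\Gamma$. Hence
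\[
\E\|G^\circ\|_\tau\le\pi\big(s_0\|H^\circ\|_\tau+3u_0\Gamma\big)\le\frac{14\pi\Gamma}{\varepsilon^2Jw}.
\]
The mean error of this step is at most $7\pi\varepsilon J\le22\varepsilon J$.

\emph{Step 2: replacing $H$ by $K$.} Let $G'=sK+uK^2$. By Duhamel's formula, the distance between $e^{-i(tK+G)}\psi$ and $e^{-i(tK+G')}\psi$ is at most
\[
\sup_{0\le\theta\le1}\|(G'-G)\psi_\theta\|,\qquad\psi_\theta=e^{-i\theta(tK+G')}\psi .
\]
As $G'$ commutes with $K$, we have $\|K\psi_\theta\|=\|K\psi\|\le\sigma+\|W\|$. The identity $K^2-H^2=2WK-W^2+[H,W]$ then bounds the supremum by
\[
|s|\|W\|+|u|\big(2\sigma\|W\|+3\|W\|^2+\|[H,W]\|\big),
\]
independently of $t$. By \eqref{eq:hyp1} and \eqref{eq:hyp2} the mean of this expression is at most
\[
\pi\delta(s_0+6\sigma u_0)\le\frac{20\pi\delta\sigma}{\varepsilon^2Jw}\le20\pi\varepsilon .
\]
By \eqref{eq:lip} the mean error is at most $126\varepsilon J$.

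\emph{Step 3: cutting off the energy.} Let $\Pi$ be the spectral projector of $K$ onto $[-R,R]$, and let $\phi=\Pi e^{-itK}\psi$. We have $\E\|(\one-\Pi)\psi\|\le\E\|K\psi\|/R\le2\varepsilon$. So $e^{-i(tK+G')}\psi$ can be replaced by $\phi_{s,u}$ with mean error at most $4\varepsilon J$. So far,
\begin{equation}\label{eq:sofar}
\E\,v_S(t)\le153\,\varepsilon J+\E\,V(\phi_{s,u}).
\end{equation}

\emph{Step 4: low frequencies.} The de la Vall\'ee Poussin kernel
\[
f(\zeta)=\frac{2\sin(3\nu\zeta/2)\sin(\nu\zeta/2)}{\pi\nu\zeta^2}
\]
is even, and $\int f(\zeta)e^{i\omega\zeta}d\zeta$ equals $1$ for $|\omega|\le\nu$ and $0$ for $|\omega|\ge2\nu$. The Cauchy--Schwarz inequality gives $\int|f|\le\sqrt3$, and Bernstein's inequality gives $\int|f'|\le2\sqrt3\,\nu$. Define
\[
\mathcal F(A)=\int f(\zeta)\,e^{-i\zeta K}Ae^{i\zeta K}d\zeta,
\]
and let $\varrho=\ket{\phi_{s,u}}\bra{\phi_{s,u}}$. Integration by parts yields $\|[\mathcal F(\varrho),K]\|_1\le2\sqrt3\,\nu$. Writing $H=K-W$ in the definition of $Y$, we obtain
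\[
\tfrac12\|Y(\mathcal F(\varrho))\|_1\le\sqrt3\,(\nu+\|W\|).
\]
The mean of this is at most $4\varepsilon J$.

\emph{Step 5: high frequencies.} Let $Z=Y(\varrho-\mathcal F(\varrho))$. Let $O_1,\dots,O_{d_S^2}$ be unitaries on $\mathcal H_S$ with $\Tr[O_i^\dagger O_j]=d_S\delta_{ij}$. Then
\[
\|Z\|_1^2\le d_S\Tr[Z^\dagger Z]=\sum_j|\Tr[O_jZ]|^2 .
\]
Since $f$ is even, $\Tr[O_jZ]=\Tr[\varrho X_j]$ with
\[
X_j=(\mathrm{id}-\mathcal F)\big(i[H,O_j\otimes\one]\big).
\]
For fixed $W$, each $X_j$ is independent of $s,u$, satisfies the hypothesis of Lemma~\ref{lem:par}, and has norm at most $2(1+\sqrt3)J$. Also $\|\Pi_a\phi\|\le\|\Pi_a\psi\|$. Therefore
\[
\E_{s,u}\tfrac12\|Z\|_1\le3(1+\sqrt3)\,d_SJ\Big(\sum_a\|\Pi_a\psi\|^4\Big)^{1/2}.
\]
By Lemma~\ref{lem:weights} and \eqref{eq:hyp1}, the mean over $W$ is at most $3(1+\sqrt3)\sqrt\pi(1+\pi)\varepsilon J\le61\varepsilon J$.

Steps 4 and 5 give $\E V(\phi_{s,u})\le65\varepsilon J$. Inserting this in \eqref{eq:sofar} proves the theorem.
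\end{proof}

For fixed $H$ and $\rho_0$ with $\deff\ge d_S^2$, one may take $w$ below the smallest level spacing, $\varepsilon=d_S/\sqrt{\deff}$, and $\eta$ sufficiently small. This recovers the speed bound of Theorem~\ref{thm:old} for the perturbed system, up to a constant. Coarser resolutions give much shorter times.

\section{Slowness and einselection}

We can now state the main result. Let $\Delta$ be the smallest difference between distinct eigenvalues of $H_S$. Let $\mathcal P$ be the map that deletes all matrix elements between different eigenspaces of $H_S$.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:speed}, for every $t\ge T$,
\begin{align}
\E\,\coh(\rho^S_t)&\le\|H_{SB}\|+\delta+220\,\varepsilon J,\label{eq:main}\\
\E\,\mathcal D\big(\rho^S_t,\mathcal P\rho^S_t\big)&\le\frac{\pi}{2\Delta}\big(\|H_{SB}\|+\delta+220\,\varepsilon J\big).\label{eq:main2}
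\end{align}
The bound \eqref{eq:main} also holds for the mean of the left side of \eqref{eq:match}.
\end{theorem}

\begin{proof}
As in \cite{Gogolin10}, the equation of motion
\[
\frac{d\rho^S_t}{dt}=i[\rho^S_t,H_S]+i\Tr_B[\rho_t,H_{SB}+W]
\]
implies
\begin{equation}\label{eq:point}
\coh(\rho^S_t)\le\|H_{SB}\|+\|W\|+v_S(t).
\end{equation}
With Theorem~\ref{thm:speed} and \eqref{eq:match}, this proves \eqref{eq:main} and the last assertion.

By a theorem of Sz.-Nagy (see \cite{BDM}), there are functions $h$ with $\int h(\zeta)e^{-i\omega\zeta}d\zeta=1/\omega$ for $|\omega|\ge\Delta$ and with $\int|h|$ arbitrarily close to $\pi/(2\Delta)$. Comparing matrix elements shows that
\[
\rho^S-\mathcal P\rho^S=\int h(\zeta)\,e^{-i\zeta H_S}[H_S,\rho^S]e^{i\zeta H_S}d\zeta .
\]
Hence $\mathcal D(\rho^S,\mathcal P\rho^S)\le\pi\coh(\rho^S)/(2\Delta)$, which gives \eqref{eq:main2}.
\end{proof}

The theorem also controls single trajectories. Fix any bounded interval in $[T,\infty)$, however short or late, and apply Markov's inequality twice. With probability at least $1-\varepsilon^{1/3}$ over $W$, we have $v_S\le220\,\varepsilon^{1/3}J$ at all but a fraction $\varepsilon^{1/3}$ of the times in that interval. At those times \eqref{eq:point} bounds the coherence.

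It remains to evaluate $T$ for few-body systems. Let $H=\sum_Qh_QQ$ be a sum of non-identity Pauli strings of weight at most $k$ on $N\ge2$ qubits. We choose units so that, for every qubit, the sum of $|h_Q|$ over the strings acting on it is at most $1$. The subsystem is a nonempty set $S$ of qubits. We let $H_S$ collect the strings inside $S$ and $H_{SB}$ those that meet both $S$ and its complement, and take $J=|S|$.

For the $P_j$ in \eqref{eq:W} take any $M$ distinct non-identity strings of weight at most $2k$ that include those occurring in $H$ and $H^2$. Thus $M\le(3N+1)^{2k}$. Set
\begin{equation}\label{eq:eta}
\eta=\frac{\delta}{2\sqrt{MN}} .
\end{equation}
If $H$ consists of strings of diameter at most $r$ on a lattice, we use the products of at most two strings of diameter at most $r$. Then $M=O(N^2)$.

\begin{corollary}\label{cor}
In this setting $\E\|W\|^2\le\delta^2$, and the following hold.

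(i) If $\sigma\ge4k$, and $\varepsilon\le1$, $w\le\sigma$ and $\delta$ satisfy \eqref{eq:hyp1}, then the bounds of Theorems~\ref{thm:speed} and \ref{thm:main} hold for all
\[
t\ge\frac{2N^2\sqrt M}{\varepsilon^3\delta Jw}.
\]

(ii) Let $H$ and $\rho_0$ be as in Theorem~\ref{thm:BE}, with the lattice choice of $W$. There are $N_0$ and $C$, depending only on $D,r,\xi,c,|S|$, such that for $N\ge N_0$, $N^{-1/5}\le\varepsilon\le1$ and $0<\delta\le\varepsilon^5/(2d_S^2)$ these bounds hold for all
\begin{equation}
t\ge\frac{C\,N^{5/2}}{\varepsilon^5\,\delta}.
\end{equation}
\end{corollary}

\begin{proof}
For Hermitian $d\times d$ matrices $A_j$ and $v=\|\sum_jA_j^2\|$, one has $\Pr\{\|\sum_jg_jA_j\|\ge z\}\le2d\,e^{-z^2/2v}$ \cite{Tropp}. Integrating this tail gives
\[
\E\Big\|\sum_jg_jA_j\Big\|^2\le2v(1+\ln2d)\le4vN
\]
for $d=2^N$. With $A_j=\eta P_j$ we get $\E\|W\|^2\le\delta^2$. With $A_j=i\eta[H,P_j]$ and $\|[H,P_j]\|\le4k$ we get $\E\|[H,W]\|\le4k\delta$. So \eqref{eq:hyp2} holds. Since $\|H\|\le N$ and $\|H\|_\tau^2=\sum_Qh_Q^2\le N$, part (i) follows from \eqref{eq:T} and \eqref{eq:eta}.

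For (ii) take $w=\varepsilon^2\sigma/(2d_S^2)$. For large $N$ we have $2\beta_N\le N^{-2/5}/(2d_S^2)$, so \eqref{eq:BE} gives the first condition in \eqref{eq:hyp1}. The second follows from $J\ge1$ and $\sigma\ge d_S$, the latter again for large $N$. Finally insert $M=O(N^2)$ and $\sigma\ge\sqrt{cN}$ in (i).
\end{proof}

Note that $\delta$ bounds the norm of the whole perturbation. It can be arbitrarily small, and for fixed $\varepsilon$ it need not depend on $N$.

\section{Limits of the result}

The perturbation in Corollary~\ref{cor} is few-body, but it couples distant qubits. We now show that this cannot be avoided and that the time must grow with $N$.

Consider a chain with $H=\sum_xh_xZ_x$ and $h_x\in[1/2,1]$, chosen so that the spectrum is simple. Let $S$ be the first qubit and let $\psi=\ket+^{\otimes N}$. Then $H_{SB}=0$, $\sigma^2\ge N/4$ and $\coh(\rho^S)=2h_1|\rho^S_{01}|$. Corollary~\ref{cor} makes $\E|\rho^S_{01}|$ as small as we like for large $N$.

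\begin{proposition}\label{prop}
(i) If $W$ consists of all strings of weight one and two, normalized by \eqref{eq:eta}, then
\[
\E|\rho^S_{01}(t)|\ge\frac12-\frac{\delta t}{N}\qquad(t\ge0).
\]

(ii) Let instead $W=\delta W_0$, where $W_0$ is any random real combination of strings of diameter at most $r$, with a law independent of $\delta$. For all $N$ and integers $m\ge1$, and all sufficiently small $\delta$, there is a time $t\ge\delta^{-m}$ with
\[
\E|\rho^S_{01}(t)|\ge2^{-(m+1)r-2}.
\]
\end{proposition}

\begin{proof}
(i) Write $W=W_1+W_2$, where $W_1$ collects the $M_1\le2M/N$ strings that act on $S$. Under $H+W_2$ one has $|\rho^S_{01}|=1/2$ at all times. This trajectory is independent of $W_1$, and $\E\|W_1\phi\|^2=\eta^2M_1$ for every fixed unit vector $\phi$. By Duhamel's formula, including $W_1$ changes the state vector by at most $t\eta\sqrt{M_1}\le\delta t/N$ on average. The change in $\rho^S_{01}$ is no larger.

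(ii) Fix $W_0$ and $N$. The constants in $O(\cdot)$ may depend on both. Since the spectrum is simple, the eigenvalue $E_z$ that continues the basis state $\ket z$ is analytic in the couplings of $W$. The eigenvector differs from $\ket z$ by $O(\delta)$. Uniformly in $t$,
\[
\rho^S_{01}(t)=2^{-N}\sum_{z'}e^{-it(E_{0z'}-E_{1z'})}+O(\delta).
\]

Consider the Taylor coefficient in $E_z$ of a nonconstant monomial in the couplings. It can be computed with all other couplings set to zero, so it depends only on the spins covered by the strings in the monomial. It vanishes if these strings split into two groups with disjoint supports, because the eigenvalue is then additive. Up to $O(\delta^{m+2})$, the difference $E_{0z'}-E_{1z'}$ therefore depends only on the first $n\le(m+1)r$ bath spins. For $0\le t\le L=\delta^{-m-1}$ this gives
\[
\rho^S_{01}(t)=2^{-n-1}\sum_{j=1}^{2^n}e^{-it\theta_j}+O(\delta)
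\]
with real $\theta_j$.

Average $|\rho^S_{01}|^2$ over $[0,L]$ with density $2(1-t/L)/L$. Every cosine has a nonnegative average, so the result is at least $2^{-n-2}-O(\delta)$. The times below $\delta^{-m}$ have weight at most $2\delta$ and can be discarded. By Fatou's lemma, for small $\delta$ some $t\ge\delta^{-m}$ has $\E|\rho^S_{01}(t)|^2\ge2^{-n-3}$. Now use $|\rho^S_{01}|\ge2|\rho^S_{01}|^2$.
\end{proof}

By (i), the dependence on $\delta$ in Corollary~\ref{cor} is optimal, and the best exponent of $N$ for lattice systems lies between $1$ and $5/2$. The lower bound in (ii) does not depend on $N$. So for perturbations of finite range, no time of the form $C(N,\varepsilon)\,\delta^{-m}$ with fixed $m$ achieves every accuracy $\varepsilon$.

\section{Conclusions}

Near every few-body Hamiltonian, most systems show einselection after a polynomial time, provided the initial energy is sufficiently spread. The unperturbed bath may be integrable, localized or chaotic. The bound on the coherences has the same leading term $\|H_{SB}\|$ as in \cite{Gogolin10}, but holds at each fixed time beyond the threshold instead of in an infinite time average.

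The result concerns most perturbations of a given Hamiltonian, for a given initial state. It does not certify a particular Hamiltonian, and the uncoupled chain above shows that exceptions exist. Nor do we claim that the subsystem has reached equilibrium by time $T$, since its populations may keep drifting slowly. This is why a general time bound is possible. Einselection only requires the fast oscillations to dephase, and the slow ones are already constrained by the weakness of the coupling. The optimal power of $N$ remains open.

\end{document}
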